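# A necessary and sufficient condition for the Khintchine–Meinardus formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theorems of Meinardus type give coefficient asymptotics for infinite products under a quantitative hypothesis on the minor arcs. We remove this hypothesis. Assuming only size conditions on the weights, we show that the coefficients equal the saddle-point term times a singular series, up to an error that is small compared with that term. The frequencies of the series form a countable group and can be irrational. It follows that the classical formula holds if and only if $|f(re^{it})|/f(r)\to0$ for each fixed $t\notin2\pi\mathbb Z$. For partitions with parts in an arbitrary set $A$, we find the exact growth thresholds: $A(x)/\log^2x\to\infty$ for unrestricted parts, and $A(x)/x^{2/3}\to\infty$ for distinct parts.

## 1. Introduction

Let $f(z)=\sum c_nz^n$ have nonnegative coefficients and radius of convergence 1. Following Khintchine, for $\delta>0$ define a random variable $U_\delta$ by
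$$\mathbb P(U_\delta=n)=c_ne^{-n\delta}/f(e^{-\delta}).\tag{1.1}$$
Let $\mu(\delta)$ and $\sigma^2(\delta)$ be its mean and variance, and let $\delta_n$ solve $\mu(\delta_n)=n$. The basic question of the Khintchine–Meinardus method is when
$$c_n\sim M_n:=\frac{e^{n\delta_n}f(e^{-\delta_n})}{\sqrt{2\pi}\,\sigma(\delta_n)}.\tag{1.2}$$
Once (1.2) is known, explicit asymptotics require only the behaviour of $f$ on the real axis.

We write $\mathbb T=\mathbb R/\mathbb Z$, represented by $[-\frac12,\frac12)$, and $e(x)=e^{2\pi ix}$. The distance from $x$ to $\mathbb Z$ is $\|x\|$, and $A(x)=|A\cap[1,x]|$.

### Previous results

**The Meinardus scheme.** Meinardus [M] treated $\prod(1-z^k)^{-b_k}$ under three conditions: (I) meromorphic continuation of a Dirichlet series, with rightmost pole $\rho>0$; (II) polynomial growth of that series; (III) a uniform minor-arc estimate. Granovsky, Stark and Erlihson [GSE] weakened (III). Granovsky and Stark [GS2] treated $\prod S(a_kz^k)^{b_k}$. Their condition (III) requires $b_ka_k^{l_0}\gg k^{\rho-1}$ for every $k$, where $l_0$ is the order of vanishing of $S-1$ at 0.

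**Weighted partitions.** For partitions with parts in a set, Debruyne and Tenenbaum [DT] replaced (III) by the condition that the set has gcd 1. Bridges, Brindle, Bringmann and Franke [BBBF] allowed integer weights and several poles. Onggarbay and Yeliussizov [OY] allowed real weights, multiple poles and complex poles. All three papers assume meromorphic continuation, and the last two need $\sum_{p\nmid k}b_k>\rho/2$ for every prime $p$. Richmond [R] had earlier obtained asymptotic formulas under Bateman–Erdős coprimality conditions and further restrictions on the set.

**Irregular weights.** Formula (1.2) was known when $k^{r_1-1}\ll b_k\ll k^{r_2-1}$ with $r_1>2r_2/3$ [FG, GS1, PR].

**Distinct parts.** For $A=\{a_1<a_2<\cdots\}$, Roth and Szekeres [RS] assume that $\log a_k/\log k$ converges and that $\sum_{j\le k}\|a_j\theta\|^2/\log k\to\infty$ uniformly for $1/(2a_k)<\theta\le1/2$. Cassels [C] assumed only that $\sum_{a\in A}\|a\theta\|^2=\infty$ for $0<\theta<1$ and that $(A(2x)-A(x))/\log\log x\to\infty$. His conclusion is that $c_n>0$ for large $n$. Alon and Freiman [AF] proved a local limit theorem for subset sums of suitable finite subsets of $[1,x]$ with at least $x^{2/3+\varepsilon}$ elements.

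**Necessity.** Granovsky [G, Theorem 2] proposed a necessary and sufficient condition, based on logarithmic lower bounds for $\sum_{k\le n,\,q\nmid k}b_k$. Theorems 3 and 6(d) below show that, under (I) and (II), it is neither necessary nor sufficient. Its non-necessity also follows from an example in [DT].

### The main theorems

A *model* is a product
$$f(z)=\exp\Big(\sum_{m\ge1}\lambda_mz^m\Big)\prod_\ell g_\ell(z),\qquad g_\ell(z)=1+\sum_{m\ge1}g_{\ell,m}z^m,$$
with at most countably many factors, $\lambda_m,g_{\ell,m}\ge0$, and $\sup_\ell g_\ell(1)<\infty$. Its *weights* are $w_m=\lambda_m+\sum_\ell g_{\ell,m}$. We always assume that the weights are polynomially bounded and that $\sum w_m=\infty$.

Subject to this assumption, the class contains $\prod S(a_kz^k)^{b_k}$, $0\le a_k\le1$, whenever $S=S_1S_2$, where $S_1$ and $\log S_2$ have nonnegative coefficients, $S_1(0)=S_2(0)=1$ and $S_1(1)<\infty$. The $b_k\ge0$ must be integers unless $S_1=1$. This covers multisets, selections, assemblies, Gentile statistics and every choice of $S$ in the examples of [GS2].

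Put $W(x)=\sum_{m\le x}w_m$ and $V(x)=\sum_{m\le x}m^2w_m$. We need **any one** of the following conditions as $x\to\infty$.

* **(G1)** $V(x)/(x\log x)^2\to\infty$.
* **(G2)** $w_m\in\{0,1\}$ and $W(x)/x^{2/3}\to\infty$.
* **(G3)** $V(2x)=O(V(x))$ and $(W(2x)-W(x))/\log\log x\to\infty$.

None of them involves arithmetic or analytic continuation. Define the *resonance group* and the *amplitudes* by
$$\mathcal R=\Big\{\theta\in\mathbb T:\sum_m w_m\|m\theta\|^2<\infty\Big\},\qquad
\kappa(\theta)=\exp\Big(-2\sum_m\lambda_m\sin^2\pi m\theta\Big)\prod_\ell\frac{|g_\ell(e(\theta))|}{g_\ell(1)}.$$

**Theorem 1.** *Assume one of (G1)–(G3). Then $\mathcal R$ is a countable group, $\sum_{\theta\in\mathcal R}\kappa(\theta)<\infty$, and*
$$\frac{c_n}{M_n}=\sum_{\theta\in\mathcal R}\kappa(\theta)\cos\Big(2\pi n\theta-\arg f\big(e^{-\delta_n}e(\theta)\big)\Big)+o(1).$$

Here $\arg0=0$. The term $\theta=0$ equals 1.

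**Theorem 2.** *Assume one of (G1)–(G3). The following are equivalent.*

* *(a) Formula (1.2) holds.*
* *(b) As $\delta\to0$, $\ \sigma\,\mathbb P(U_\delta=n)-(2\pi)^{-1/2}e^{-(n-\mu)^2/2\sigma^2}\to0$ uniformly in $n$.*
* *(c) $c_n>0$ for large $n$, and $c_{n+1}/c_n\to1$.*
* *(d) For each fixed $\theta\in\mathbb T\setminus\{0\}$, $\ |f(re(\theta))|/f(r)\to0$ as $r\uparrow1$.*
* *(e) For each $\theta\in\mathbb T\setminus\{0\}$, either $\sum w_m\|m\theta\|^2=\infty$ or some $g_\ell$ vanishes at $e(\theta)$.*

### Consequences and sharpness

**Theorem 3 (weighted partitions).** *Let $f=\prod(1-z^k)^{-b_k}$, with polynomially bounded real $b_k\ge0$ and $B(x)=\sum_{k\le x}b_k\to\infty$. Suppose that $B(x)/\log^2x\to\infty$ or that $B(2x)=O(B(x))$. Then (1.2) holds if and only if $\gcd\{k:b_k>0\}=1$.*

This gives the saddle-point formula in the settings of [M, DT, BBBF, OY]. It also applies when $b_k$ counts ordered factorizations, an example outside the method of [OY].

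**Theorem 4 (distinct parts).** *Let $f=\prod_{a\in A}(1+z^a)$ with $A(x)/x^{2/3}\to\infty$. Then (1.2) holds if and only if, for each integer $q\ge2$, either infinitely many $a\in A$ are not divisible by $q$, or $q$ is even and some $a\in A$ satisfies $a\equiv q/2\pmod q$.*

For example, $A$ may consist of the multiples of 3 and an arbitrarily sparse infinite set of other integers. The decay in (d) at $\theta=1/3$ is then arbitrarily slow. So these results cannot be proved by bounding the minor arcs in supremum norm.

**Theorem 5 (the Meinardus scheme).** *Suppose a model satisfies $\log f(e^{-\delta})\asymp\delta^{-\rho}$ as $\delta\to0$, with $\rho>0$. Then (G1) holds, and the torsion-free rank of $\mathcal R$ is less than $2/\rho$. In particular, if $\rho\ge2$, conditions (d) and (e) need only be checked at rational $\theta$.*

Conditions (I) and (II) imply this hypothesis [GS2, Lemma 1]. Thus, for our models, (e) is the exact replacement for condition (III).

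**Theorem 6 (sharpness).**

* *(a) For every $C>0$ there is a set $A$ with $\gcd A=1$ and $\liminf A(x)/\log^2x\ge C$ for which $\prod_{a\in A}(1-z^a)^{-1}$ violates (1.2).*
* *(b) For every $C>0$ there is a set $A$ with $\liminf A(x)/x^{2/3}\ge C$ for which $\prod_{a\in A}(1+z^a)$ has $\mathcal R=\{0\}$ and violates (1.2).*
* *(c) There is a model with $V(2x)=O(V(x))$, $W(2x)-W(x)\gg\log\log x$ and $\mathcal R=\{0\}$ for which $c_n/M_n$ is unbounded.*
* *(d) For every $0<\rho<2$ there are $\lambda_m>0$ such that $f=\exp\sum\lambda_mz^m$ violates (1.2) and has the following properties. The function $\sum\lambda_mm^{-u}-\zeta(u+1-\rho)$ is entire, with polynomial growth in vertical strips. The weights are asymptotically equidistributed modulo every integer. Finally, $f$ is bounded on the radius to each root of unity other than 1.*

Thus in none of (G1)–(G3) can "tends to infinity" be replaced by "is bounded below by a positive constant". The threshold $\rho=2$ is also exact.

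### Method

We control the characteristic function of $U_\delta$ by an energy $Q_\delta$ that is monotone in $\delta$ and has a subadditive square root. These two properties force every peak of non-negligible height to lie close to a fixed point of $\mathcal R$. We then count peaks by counting the dyadic scales at which they can separate, and we evaluate each peak asymptotically.

The use of level sets of such energies goes back to Halász [H]. Groups like $\mathcal R$ occur in harmonic analysis [HMP]. For uniformly bounded summands, corrections to the local limit theorem from finitely many rational resonances are studied in [DH].

## 2. The energy

Implied constants may depend on the model. Define
$$Q_\delta(\theta)=\sum_mw_me^{-m\delta}\|m\theta\|^2,\qquad s(\delta)^2=\sum_m m^2w_me^{-m\delta},\qquad \tau(\delta)=\sum_mm^3w_me^{-m\delta}.$$
As $\delta\downarrow0$, the continuous functions $Q_\delta$ increase to $Q_0$, and $s(\delta)$ increases to infinity. Minkowski's inequality gives
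$$\sqrt{Q_\delta(\theta\pm\theta')}\le\sqrt{Q_\delta(\theta)}+\sqrt{Q_\delta(\theta')}.\tag{2.1}$$
Hence $\mathcal R=\{Q_0<\infty\}$ is a group. Since $x^2-2|x|^3\le\|x\|^2\le x^2$ for real $x$,
$$s^2\theta^2-2\tau|\theta|^3\le Q_\delta(\theta)\le s^2\theta^2.\tag{2.2}$$

Split each $\exp(\lambda_mz^m)$ into finitely many factors $\exp(\lambda z^m)$ with $\lambda\le1$, and index these together with the $g_\ell$. Give the $\ell$-th factor the weights $w_{\ell,m}$: either $g_{\ell,m}$, or the single weight $\lambda$ at $m$. Let $Q_{\ell,\delta}$ be the corresponding energy, so that $Q_\delta=\sum_\ell Q_{\ell,\delta}$.

Applying (1.1) to each factor gives independent variables $Y_\ell$ whose sum has the law of $U_\delta$. Each $Y_\ell$ is also defined at $\delta=0$. Put
$$\phi_{\ell,\delta}(\theta)=\mathbb E\,e(\theta Y_\ell),\qquad
\phi_\delta(\theta)=\prod_\ell\phi_{\ell,\delta}(\theta)=\frac{f(e^{-\delta}e(\theta))}{f(e^{-\delta})}.$$

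Uniformly in $\ell$ and $\delta$, we have $\mathbb P(Y_\ell=0)\gg1$ and $\mathbb P(Y_\ell=m)\gg w_{\ell,m}e^{-m\delta}$. For a factor $g_\ell$, we also have $\mathbb P(Y_\ell=m)\le w_{\ell,m}e^{-m\delta}$. For an exponential factor, $Y_\ell=mP$ with $P$ Poisson of mean at most 1, so $\mathbb EP^2\le\mathbb EP^3\le5\,\mathbb EP$.

If $Y'_\ell$ is an independent copy of $Y_\ell$, then
$$1-|\phi_{\ell,\delta}(\theta)|^2=2\,\mathbb E\sin^2\pi\theta(Y_\ell-Y_\ell'),\qquad 2\operatorname{Var}Y_\ell=\mathbb E(Y_\ell-Y'_\ell)^2.$$
For lower bounds we keep only the event $Y_\ell'=0$. This gives
$$Q_{\ell,\delta}(\theta)\ll1-|\phi_{\ell,\delta}(\theta)|^2\le\mathbb E|e(\theta Y_\ell)-1|^2\ll Q_{\ell,\delta}(\theta)\qquad(\delta\ge0),\tag{2.3}$$
and, for some $c>0$,
$$|\phi_\delta(\theta)|\le e^{-cQ_\delta(\theta)},\qquad\sigma\asymp s,\qquad\sum_\ell\mathbb E|Y_\ell-\mathbb EY_\ell|^3\ll\tau.\tag{2.4}$$
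Also $\mu\asymp\sum mw_me^{-m\delta}$ and $\mu'=-\sigma^2$. So $\delta_n$ exists, is unique, and tends to 0.

**Lemma 1.** *For every $\theta$, $|\phi_\delta(\theta)|\to\kappa(\theta)$ as $\delta\to0$, and $\kappa(\theta)\le e^{-cQ_0(\theta)}$. Moreover, $\kappa(\theta)=0$ if and only if $\theta\notin\mathcal R$ or some $g_\ell(e(\theta))=0$.*

*Proof.* We have $\kappa=\prod_\ell|\phi_{\ell,0}|$, so (2.3) gives the inequality. If $\theta\notin\mathcal R$, then $\kappa(\theta)=0$ and $\phi_\delta(\theta)\to0$ by (2.4). If $\theta\in\mathcal R$, then $1-|\phi_{\ell,\delta}(\theta)|\ll Q_{\ell,0}(\theta)$, which is summable. The product of the moduli then converges uniformly in $\delta\ge0$, and it vanishes only when a factor does. ∎

We will also use the following bound, for integers $y\ge2$:
$$\sum_{y<m\le2y}\|m\alpha\|^2\gg y\min(1,y^2\|\alpha\|^2).\tag{2.5}$$
To prove it for $\alpha\notin\mathbb Z$, take $d=\min(\lfloor y/2\rfloor,\lfloor1/(2\|\alpha\|)\rfloor)$. Then $\|d\alpha\|\gg\min(1,y\|\alpha\|)$. Now sum $\|m\alpha\|^2+\|(m+d)\alpha\|^2\ge\frac12\|d\alpha\|^2$ over $y<m\le2y-d$.

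## 3. Proof of Theorems 1 and 2

This section uses only the following two properties, as $\delta\to0$.

* **(P1)** $\tau=o(s^3)$.
* **(P2)** For every $\varepsilon>0$, $\ \int_{\mathbb T}e^{-\varepsilon Q_\delta(\theta)}\,d\theta\ll_\varepsilon1/s$.

Section 4 derives them from each of (G1)–(G3). For $T\ge1$ put $\mathcal R_T=\{Q_0\le T\}$.

**Lemma 2 (location of the peaks).** *Assume (P1). Then $\mathcal R_T$ is finite. For $\delta$ sufficiently small in terms of $T$, every $\theta$ with $Q_\delta(\theta)\le T$ lies within $4\sqrt T/s$ of $\mathcal R_T$.*

*Proof.* For $h\ne0$ define $\delta'$ by $s(\delta')|h|=4\sqrt T$. Then $\delta'\to0$ as $h\to0$. By (2.2) and (P1), there is $\eta=\eta(T)>0$ such that
$$Q_{\delta'}(h)\ge16T-128\,T^{3/2}\tau(\delta')/s(\delta')^3>4T\qquad(0<|h|\le\eta).$$
By monotonicity, $Q_\delta(h)\le4T$ forces $\delta>\delta'$. Thus, for all $\delta\ge0$,
$$0<|h|\le\eta,\quad Q_\delta(h)\le4T\quad\Longrightarrow\quad\delta>0\ \text{ and }\ |h|<4\sqrt T/s(\delta).\tag{3.1}$$
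Taking $\delta=0$ and using (2.1), we see that $\mathcal R_T$ is $\eta$-separated, hence finite.

The compact sets $\{Q_\delta\le T\}$ decrease to $\mathcal R_T$. So, for small $\delta$, each of their points $\theta$ is within $\eta$ of some $\gamma\in\mathcal R_T$. Since $Q_\delta(\theta-\gamma)\le4T$, (3.1) finishes the proof. ∎

**Lemma 3 (shape of a peak).** *Assume (P1) and fix $\gamma\in\mathcal R$. As $\delta\to0$, uniformly for bounded $t$,*
$$\phi_\delta(\gamma+t/\sigma)\,e(-t\mu/\sigma)=\phi_\delta(\gamma)e^{-2\pi^2t^2}+o(1).$$

*Proof.* For $\gamma=0$ this is Lyapunov's central limit theorem, by (2.4) and (P1).

In general put $h=t/\sigma$. The difference $\phi_{\ell,\delta}(\gamma+h)-\phi_{\ell,\delta}(\gamma)\phi_{\ell,\delta}(h)$ is the covariance of $e(\gamma Y_\ell)$ and $e(-hY_\ell)$. Apply Cauchy–Schwarz and (2.3) to it. Since all factors have modulus at most 1,
$$|\phi_\delta(\gamma+h)-\phi_\delta(\gamma)\phi_\delta(h)|\ll\sum_\ell\sqrt{Q_{\ell,0}(\gamma)Q_{\ell,\delta}(h)}.$$
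Each fixed term tends to 0, because $Q_{\ell,\delta}(h)\le Q_{\ell,0}(h)$ and $\sum_mw_{\ell,m}<\infty$. By Cauchy–Schwarz and (2.2), the terms outside a finite set $F$ contribute at most
$$s|h|\Big(\sum_{\ell\notin F}Q_{\ell,0}(\gamma)\Big)^{1/2}.$$
Here $s|h|$ is bounded, and the last sum can be made arbitrarily small. This reduces the lemma to the case $\gamma=0$. ∎

**Proof of Theorem 1.** The group $\mathcal R$ is countable by Lemma 2. Let $F\subset\mathcal R$ be finite. For small $\delta$, the arcs $|\theta-\gamma|\le1/s$ with $\gamma\in F$ are disjoint. On such an arc, $Q_\delta\le2Q_0(\gamma)+2$. So (P2) with $\varepsilon=c/2$ bounds $\sum_{\gamma\in F}e^{-cQ_0(\gamma)}$ independently of $F$. By Lemma 1, $\sum\kappa(\gamma)<\infty$.

We start from
$$\sigma\,\mathbb P(U_\delta=n)=\sigma\int_{\mathbb T}\phi_\delta(\theta)e(-n\theta)\,d\theta.$$
Fix $T$, and then fix $R$ so large that $R/\sigma\ge4\sqrt T/s$. For small $\delta$, the arcs $|\theta-\gamma|\le R/\sigma$ with $\gamma\in\mathcal R_T$ are disjoint. By Lemma 2, $Q_\delta>T$ outside them. There $|\phi_\delta|\le e^{-cT/2}e^{-cQ_\delta/2}$, so by (P2) the complement contributes $O(e^{-cT/2})$.

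Put $x=(n-\mu)/\sigma$. By Lemmas 1 and 3, the arc around $\gamma$ contributes
$$\kappa(\gamma)e^{i\arg\phi_\delta(\gamma)}e(-n\gamma)\int_{-R}^Re^{-2\pi^2t^2}e(-tx)\,dt+o(1),$$
uniformly in $n$. Let $\delta\to0$, then $R\to\infty$, then $T\to\infty$, using $\sum\kappa<\infty$. We obtain, uniformly in $n$,
$$\sigma\,\mathbb P(U_\delta=n)=\frac{e^{-x^2/2}}{\sqrt{2\pi}}\sum_{\gamma\in\mathcal R}\kappa(\gamma)e^{i\arg\phi_\delta(\gamma)}e(-n\gamma)+o(1).\tag{3.2}$$
Set $\delta=\delta_n$, use (1.1), and take real parts. ∎

**Proof of Theorem 2.** By Lemma 1, both (d) and (e) say that $\kappa(\theta)=0$ for all $\theta\ne0$. By (3.2) this implies (b). Taking $\delta=\delta_n$ in (b) gives (a).

To prove that (a) implies (c), it suffices to show $M_{n+1}\sim M_n$. Let
$$\Lambda(n)=\min_{\delta>0}\big(n\delta+\log f(e^{-\delta})\big).$$
The minimum is attained at $\delta_n$, so $\delta_{n+1}\le\Lambda(n+1)-\Lambda(n)\le\delta_n$, and these bounds tend to 0. Also $\sigma\to\infty$, and (2.4) and (P1) give
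$$\frac{d\sigma}{d\mu}=\frac{\mathbb E(U_\delta-\mu)^3}{2\sigma^3}\to0.\tag{3.3}$$
Hence $M_{n+1}\sim M_n$.

Finally assume (c). As $f(r)\to\infty$, for $|z|=r\uparrow1$ we have
$$|(1-z)f(z)|\le1+\sum_{n\ge1}|c_n-c_{n-1}|r^n=o(f(r)).$$
This gives (d). ∎

## 4. The growth conditions imply (P1) and (P2)

Put $X=1/\delta$ and $L=\log X$. For real $N\ge2$,
$$Q_\delta(1/N)\ge N^{-2}\sum_{m\le N/2}m^2w_me^{-m\delta}\ge\frac{V(\min(N,X)/2)}{2N^2}.\tag{4.1}$$

**Lemma 4.** *Let $E\subset\mathbb T$ and $\mathcal B\subset\{1,\dots,J\}$. Suppose that, for each $j\in\{1,\dots,J\}\setminus\mathcal B$, no two points of $E$ have distance in $(2^{-j-1},2^{-j}]$. Then $E$ is covered by $2^{|\mathcal B|+1}$ closed arcs of length $2^{-J-1}$.*

*Proof.* Start with two arcs of length $1/2$. At step $j$ the arcs have length $2^{-j}$. If $j\in\mathcal B$, halve each arc. Otherwise the part of $E$ in each arc has diameter at most $2^{-j-1}$, so one arc of that length covers it. ∎

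Call a real number $N\ge2$ *$T$-bad* if $Q_\delta(1/N)\le T$. Let $\mathcal N(T)$ count the intervals $[2^j,2^{j+1})$, $1\le j\le\log_2s$, that contain a $T$-bad number. By (2.1) and Lemma 4, the set $\{Q_\delta\le T\}$ has measure at most $2^{\mathcal N(4T)+1}/s$. Summing over integer levels $T$ shows that (P2) follows from this statement:
$$\text{for every }\varepsilon>0,\quad\mathcal N(T)\le\varepsilon T+O_\varepsilon(1)\quad\text{for all }T\ge1\text{ and all small }\delta.\tag{4.2}$$

### 4.1. Conditions (G1) and (G2)

The weights are polynomially bounded, so $\log s=O(L)$. It therefore suffices to prove (4.2) for $T\le L^{3/2}$. For the same reason, there is a constant $C_0\ge1$ such that $H=C_0XL$ satisfies
$$\sum_{m>H}m^3w_me^{-m\delta}\le1.$$

We claim that there is $Z\in[X/2,XL/4]$ such that

1. $V(X/2)/Z^2\to\infty$;
2. either $Z=XL/4$, or $\sum_{m\le Z}m^2w_me^{-m\delta}\ge X^{9/4}/4$.

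Under (G1), take $Z=XL/4$.

Under (G2), let $A=\{a_1<a_2<\cdots\}$ be the support of $w$. Let $Z$ be the smaller of $XL/4$ and the $\lceil\sqrt X\rceil$-th element of $A$ exceeding $X/2$. Then $A(Z)\le A(X/2)+\lceil\sqrt X\rceil\le2A(X/2)$. Hence $V(X/2)\ge A(X/2)^3/3\ge A(Z)^3/24$, which gives property 1. If $Z<XL/4$, at least $\sqrt X$ terms of the sum in property 2 are each at least $(X/2)^2X^{-1/4}$. This proves the claim.

In either case of property 2, $s/H\to\infty$. Since $\tau\le Hs^2+1$, (P1) follows. We now count bad scales in three ranges.

**The range $N\ge2H$.** Here (4.1) gives $Q_\delta(1/N)\ge s^2/(2N^2)$. Bad numbers satisfy $N\ge s/\sqrt{2T}$, so they contribute $O(\log2T)$ to $\mathcal N(T)$.

**The range $X\le N\le2H$.** By (4.1) and property 1, bad numbers satisfy $N\ge Z/\sqrt T$. If $Z=XL/4$, they also satisfy $N\ll Z$. Otherwise, for $2Z\le N\le 2H$, property 2 gives
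$$Q_\delta(1/N)\ge X^{9/4}/(16H^2)>L^{3/2},$$
so bad numbers satisfy $N<2Z$. The contribution is again $O(\log2T)$.

**The range $2\le N\le X$.** Under (G1), (4.1) gives $Q_\delta(1/N)\ge\log^2N$ for large $N$. The contribution is $O(\sqrt T)$.

Under (G2), fix an integer $D\ge18$, and choose $x_D$ so that $A(x)\ge2Dx^{2/3}$ for $x\ge x_D$. Suppose $N\ge x_D$. For each integer $k$ with
$$N\le8^k\le\min(N^3,X),$$
consider the block $\{a_j:D4^k<j\le2D4^k\}\subset[1,8^k]$. These blocks are disjoint.

Put $\eta=D2^{-k}/18$, so that $\eta N\ge1$. The number of positive integers $m\le8^k$ with $\|m/N\|\le\eta$ is at most
$$(8^k/N+2)(2\eta N+1)\le9\eta8^k=D4^k/2.$$
So at least half of the block has $\|a/N\|>\eta$. The block therefore contributes at least $e^{-1}D4^k\eta^2/2\ge D^3/2000$ to $Q_\delta(1/N)$. Summing over $k$,
$$Q_\delta(1/N)\ge\frac{D^3}{2000}\big(\log_8\min(N^2,X/N)-1\big).$$
For a bad $N\ge x_D$, either $\log N$ or $\log(X/N)$ is thus $O(1+T/D^3)$. This range contributes $O(T/D^3)+O_D(1)$ to $\mathcal N(T)$, where the first implied constant is absolute. Since $D$ is arbitrary, (4.2) follows. ∎

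### 4.2. Condition (G3)

Suppose first only that $V(2x)=O(V(x))$ and $V(x)/x^2\to\infty$. Both follow from (G3). Summing over dyadic ranges gives $s^2\asymp V(X/2)$ and $\tau\ll Xs^2$. Thus (P1) holds, and (4.1) gives
$$Q_\delta(\theta)\gg s^2\theta^2\qquad(|\theta|\le1/X).\tag{4.3}$$
Let $I$ be a closed arc of length at most $1/X$, and let $\theta_0$ minimize $Q_\delta$ on $I$. Then $Q_\delta(\theta-\theta_0)\le4Q_\delta(\theta)$ on $I$, so
$$\int_Ie^{-\varepsilon Q_\delta/2}\ll_\varepsilon1/s.\tag{4.4}$$

Now assume (G3). Let $J=\lfloor\log_2X\rfloor$. For $j\ge1$ put
$$u_j=\sum_{2^{j-2}<m\le2^{j-1}}w_m,\qquad P_j(\theta)=\sum_{2^{j-2}<m\le2^{j-1}}w_m\|m\theta\|^2.$$
Then $Q_\delta\ge\frac12\sum_{j\le J}P_j$. Also $P_j(h)\ge u_j/64$ when $2^{-j-1}<|h|\le2^{-j}$.

For $\mathcal B\subset\{1,\dots,J\}$, let $E_{\mathcal B}$ be the set of $\theta$ for which $\{j\le J:P_j(\theta)\ge u_j/256\}=\mathcal B$. Since $\sqrt{P_j}$ is subadditive, Lemma 4 applies to $E_{\mathcal B}$. On this set, $Q_\delta\ge\sum_{j\in\mathcal B}u_j/512$. By (4.4),
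$$\int_{\mathbb T}e^{-\varepsilon Q_\delta}\ll_\varepsilon\frac1s\sum_{\mathcal B}\prod_{j\in\mathcal B}2e^{-\varepsilon u_j/1024}\le\frac1s\prod_{j\ge1}\big(1+2e^{-\varepsilon u_j/1024}\big).$$
The product converges because $u_j/\log j\to\infty$. This proves (P2), and completes the proofs of Theorems 1 and 2. ∎

## 5. Proofs of Theorems 3–5

**Proof of Theorem 3.** Write $f=\exp\sum\lambda_mz^m$ with $\lambda_m=\sum_{jk=m}b_k/j$. Then
$$V(x)=\sum_{k\le x}b_kk^2\sum_{j\le x/k}j\asymp x^2B(x),\qquad
Q_\delta(\theta)=\sum_kb_k\sum_{j\ge1}\frac{e^{-jk\delta}}j\|jk\theta\|^2.$$
By (2.5), $\theta\in\mathcal R$ exactly when $k\theta\in\mathbb Z$ for all $k$ with $b_k>0$. So (e) is the gcd condition. If $B(x)/\log^2x\to\infty$, then (G1) holds and Theorem 2 applies.

If $B(2x)=O(B(x))$, the first paragraph of §4.2 gives (P1) and (4.3). It remains to prove (4.2). By (4.3), bad numbers $N\ge X$ contribute $O(\log2T)$.

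Let $2\le N\le X$ and $k\le N/2$. By (2.5), each range $y<j\le2y$, with $y$ a power of 2 in $[N/k,X/(2k)]$, contributes $\gg b_k$ to $Q_\delta(1/N)$. Hence, for an absolute $c'>0$,
$$Q_\delta(1/N)\ge c'B(N/2)\big(\log_2(X/N)-2\big).$$
For any $D$, we have $B(N/2)\ge D$ once $N$ is large. So this range contributes $O(T/D)+O_D(1)$. This proves (4.2), and Section 3 applies. ∎

**Proof of Theorem 4.** Condition (G2) holds. Let $\theta$ be irrational and let $q$ be the denominator of one of its convergents. The points $m\theta$, $1\le m\le q$, are $1/(2q)$-separated in $\mathbb T$. So for large $q$ we have $Q_0(\theta)\gg A(q)^3/q^2$, which tends to infinity. Hence $\theta\notin\mathcal R$.

A reduced fraction $h/q$ lies in $\mathcal R$ exactly when all but finitely many $a\in A$ are divisible by $q$. The factor $1+z^a$ vanishes at $e(h/q)$ exactly when $q$ is even and $a\equiv q/2\pmod q$. Now apply Theorem 2. ∎

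**Proof of Theorem 5.** Since the $g_\ell(1)$ are bounded,
$$\sum_m w_me^{-m/x}\asymp\log f(e^{-1/x})\asymp x^\rho.$$
Thus $W(x)\ll x^\rho$. For a large constant $K$, the terms with $m\le x/K$ or $m>Kx$ then contribute at most half of this sum. So $W(Kx)-W(x/K)\gg x^\rho$, and hence $V(x)\gg x^{\rho+2}$. This proves (G1).

Letting $\delta\to0$ in (4.1) gives $Q_0(\theta)\gg|\theta|^{-\rho}$ for small $\theta\ne0$. By (2.1), the points of $\mathcal R_T$ are separated by $\gg T^{-1/\rho}$. So $|\mathcal R_T|\ll T^{1/\rho}$.

Suppose $\theta_1,\dots,\theta_r\in\mathcal R$ are $\mathbb Z$-independent in $\mathbb T$. The $N^r$ distinct points $\sum n_j\theta_j$, $1\le n_j\le N$, satisfy
$$Q_0\Big(\sum_j n_j\theta_j\Big)\le\sum_mw_m\min\Big(1,\ rN^2\sum_j\|m\theta_j\|^2\Big)=o(N^2),$$
by dominated convergence. Hence $N^r=o(N^{2/\rho})$, that is, $r<2/\rho$. ∎

## 6. Proof of Theorem 6

### Parts (a) and (b)

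Let $A$ consist of the integers in $\bigcup_j(N_j,2N_j]$, where $N_1$ is a large integer and
$$N_{j+1}=\big\lfloor\exp\sqrt{N_j/C}\big\rfloor\ \text{ in (a)},\qquad N_{j+1}=\big\lfloor(N_j/C)^{3/2}\big\rfloor\ \text{ in (b)}.$$
On $[2N_j,N_{j+1}]$ we have $A(x)\ge N_j$, and on the next block $A(x)$ increases by one at each integer. This gives the stated lower limits. By (2.5), $\mathcal R=\{0\}$.

Write $y=N_j$ and $N=N_{j+1}$, and let $j\to\infty$. Fix $\nu>0$ and define $\delta^*$ by $\sum_{N<a\le2N}e^{-a\delta^*}=\nu$. Then $\delta^*\sim(\log N)/N$. The estimates below are uniform for $|\delta-\delta^*|\le N^{-3/2}$. Split $U_\delta=U'+U''$ into the contributions of the parts $a\le2y$ and $a>N$.

For every $\varepsilon>0$ we have $\sum_{a>(1+\varepsilon)N}(a/N)^2e^{-a\delta}\to0$. The remaining parts of $U''$ occur independently with uniformly small probabilities, whose sum tends to $\nu$. So $U''/N$ tends in law to a Poisson variable of mean $\nu$, and its mean and variance tend to $\nu$.

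There are $(1+o(1))y$ small parts, and $y\delta\to0$. A small part $a$ contributes variance $\sim\delta^{-2}$ in (a) and $\sim a^2/4$ in (b). Hence $\operatorname{Var}U'\sim vN^2$, where $v=C$ in (a) and $v=7C^3/12$ in (b). The Lyapunov ratio is $O(y^{-1/2})$, so $U'$ is asymptotically normal. Moreover, for some $c'>0$,
$$|\mathbb E\,e(\theta U')|\le\exp\big(-c'\min(N^2\theta^2,y)\big)\qquad(|\theta|\le1/2).\tag{6.1}$$
In (b) this follows from (2.3) and (2.5). In (a), the factor of a small part $a$ has modulus
$$\Big(1+\frac{\sin^2\pi a\theta}{\sinh^2(a\delta/2)}\Big)^{-1/2}\le\Big(1+\frac{\|a\theta\|^2}{(a\delta)^2}\Big)^{-1/2}.$$
For $|\theta|\le1/(4y)$ the right side is $(1+\theta^2/\delta^2)^{-1/2}$, and $y/\delta^2\asymp N^2$. For larger $|\theta|$, use $a\delta\le1$ and (2.5). This proves (6.1).

Since $-\mu'=\sigma^2\sim(v+\nu)N^2$, our range of $\delta$ contains a saddle point $\delta_n$. Also $Ne^{-c'y}\to0$. Fourier inversion, (6.1) and dominated convergence give
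$$N\,\mathbb P(U_{\delta_n}=n)\to\frac1{2\pi}\int_{\mathbb R}e^{-vt^2/2+\nu(e^{it}-1-it)}\,dt.$$
Formula (1.2) would instead give the limit $\frac1{2\pi}\int e^{-(v+\nu)t^2/2}\,dt$. The difference of the two expressions vanishes at $\nu=0$, where its right derivative is
$$\frac1{2\pi}\int_{\mathbb R}e^{-vt^2/2}\big(\cos t-1+t^2/2\big)\,dt>0.$$
Choosing $\nu$ small shows that (1.2) fails. ∎

### Part (c)

Let $f_0=\exp\big(\frac1{100}\sum_{j\ge1}(\log j)z^{2^j}\big)$. Let $f$ be $f_0$ times finitely many factors $\exp(z^m)$. We first show that $c_n/M_n$ is unbounded for each such $f$.

Here $V(x)\asymp x^2\log\log x$, so (P1) holds by §4.2. All dyadic rationals lie in $\mathcal R$, and
$$\kappa(2^{-k})\gg\exp\Big(-\frac{2\pi^2\log k}{100}\sum_{j<k}4^{j-k}\Big)\ge k^{-1/10}.$$
Given $D\ge1$, we can therefore fix a power of two $q$ such that, for small $\delta$,
$$q\sum_{r\bmod q}\mathbb P(U_\delta\equiv r)^2=\sum_{h\bmod q}|\phi_\delta(h/q)|^2>D.$$
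So some residue class has probability greater than $D/q$.

Apply Lemma 3 at the points $h/q$ and use Fourier inversion modulo $q$. This shows that $(U_\delta-\mu)/\sigma$, conditioned on that class, is asymptotically standard normal. Its elements within $\sigma$ of $\mu$ thus carry probability at least $D/(2q)$, and there are at most $3\sigma/q$ of them. One of them, $n$, has $\mathbb P(U_\delta=n)\ge D/(6\sigma)$.

Replacing $\delta$ by $\delta_n$ can only increase this probability, and $\sigma(\delta_n)\sim\sigma(\delta)$ by (3.3). Hence $c_n/M_n\ge D/3$, as required.

Now construct $f_{k+1}=f_k\exp(z^{m_k})$ inductively. Choose $n_k$ with $c_{n_k}/M_{n_k}>k$ for $f_k$. Then choose an odd $m_k$, more than twice its predecessor, so large that all the strict inequalities obtained so far remain true for $f_{k+1}$. This is possible because, for fixed $n$, both $c_n$ and $M_n$ are continuous under locally uniform convergence of $f$.

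The limit model has unbounded $c_n/M_n$, with $V(x)\asymp x^2\log\log x$ and $W(2x)-W(x)\gg\log\log x$. If $\theta\in\mathcal R$, then $\|2^j\theta\|\to0$, so $\theta$ is a dyadic rational. The infinitely many odd $m_k$ then force $\theta=0$. ∎

### Part (d)

Fix $\beta$ with $\rho/2<\beta<1$, and set
$$\lambda_m=m^{\rho+\beta-1}\sum_{j\in\mathbb Z}e^{-\pi m^{2\beta}(m\sqrt2-j)^2}
=m^{\rho-1}\sum_{h\in\mathbb Z}e^{-\pi h^2m^{-2\beta}}e(hm\sqrt2).$$
The second equality is Poisson summation. The first expression gives
$$\lambda_m\|m\sqrt2\|^2\ll m^{\rho-\beta-1}\exp\big(-m^{2\beta}\|m\sqrt2\|^2\big).$$
The points $m\sqrt2$, $x<m\le2x$, are separated by $\gg1/x$ in $\mathbb T$. So this range of $m$ contributes $O(x^{\rho-2\beta})$ to $Q_0(\sqrt2)$. Hence $\sqrt2\in\mathcal R$, and condition (e) fails.

For $\alpha\notin\mathbb Z$ let $F(\xi,\alpha)=\sum_{m\ge1} m^{-\xi}e(m\alpha)$. Multiplying by $(1-e(\alpha))^J$ replaces $m^{-\xi}$ by its $J$-th difference. This continues $F$ to an entire function of $\xi$ and gives
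$$F(\xi,\alpha)\ll_J(1+|\xi|)^J\|\alpha\|^{-J}\qquad(\operatorname{Re}\xi\ge2-J).\tag{6.2}$$

Fix a rational $\alpha$, possibly 0. For $K>1$ and large $\operatorname{Re}u$, Mellin inversion gives
$$\sum_m\frac{(\lambda_m-m^{\rho-1})e(m\alpha)}{m^u}
=\sum_{h\ne0}\frac1{2\pi i}\int_{(K)}\frac{\Gamma(v)}{(\pi h^2)^v}\,F\big(u+1-\rho-2\beta v,\ \alpha+h\sqrt2\big)\,dv.$$
Given $R>0$, use $\beta<1$ to choose $K$ and an integer $J$ with
$$R+1+\rho+2\beta K\le J\le2K-2.$$
We have $\|\alpha+h\sqrt2\|\gg_\alpha1/|h|$. So for $\operatorname{Re}u\ge-R$, (6.2) bounds the $h$-th term by $O((1+|u|)^Jh^{-2})$. The left side is therefore entire, with polynomial growth in vertical strips. The case $\alpha=0$ is the assertion about the Dirichlet series.

Now write $\log f(e^{-\delta}e(\alpha))$ as a Mellin integral and shift the contour to $\operatorname{Re}u=-1/2$. For $\alpha\notin\mathbb Z$, apply (6.2) also to the terms $m^{\rho-1}e(m\alpha)$. We obtain
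$$\log f(e^{-\delta})=\Gamma(\rho)\delta^{-\rho}+O(1),\qquad\log f(e^{-\delta}e(\alpha))=O_\alpha(1)\quad(\alpha\in\mathbb Q\setminus\mathbb Z).$$
This proves boundedness along the stated radii. Averaging over $\alpha=h/q$ and applying Karamata's Tauberian theorem gives
$$\sum_{m\le x,\ m\equiv r\ (q)}\lambda_m\sim\frac{x^\rho}{\rho q}.$$
Finally, Theorem 5 gives (G1). Since (e) fails, Theorem 2 shows that (1.2) fails. ∎

## References

[AF] N. Alon and G. Freiman, On sums of subsets of a set of integers, *Combinatorica* 8 (1988).

[BBBF] W. Bridges, B. Brindle, K. Bringmann and J. Franke, Asymptotic expansions for partitions generated by infinite products, arXiv:2303.11864.

[C] J. W. S. Cassels, On the representation of integers as the sums of distinct summands taken from a fixed set, *Acta Sci. Math. (Szeged)* 21 (1960).

[DH] D. Dolgopyat and Y. Hafouta, Edgeworth expansions for independent bounded integer valued random variables, arXiv:2011.14852.

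[DT] G. Debruyne and G. Tenenbaum, The saddle-point method for general partition functions, arXiv:2004.05227.

[FG] G. Freiman and B. Granovsky, Asymptotic formula for a partition function of reversible coagulation-fragmentation processes, *Israel J. Math.* 130 (2002).

[G] B. Granovsky, Asymptotic enumeration by Khintchine–Meinardus method: necessary and sufficient conditions for sub exponential growth, arXiv:1606.08016.

[GS1] B. Granovsky and D. Stark, Asymptotic enumeration and logical limit laws for expansive multisets and selections, arXiv:math/0407322.

[GS2] B. Granovsky and D. Stark, Developments in the Khintchine–Meinardus probabilistic method for asymptotic enumeration, *Electron. J. Combin.* 22(4) (2015), arXiv:1311.2254.

[GSE] B. Granovsky, D. Stark and M. Erlihson, Meinardus' theorem on weighted partitions: extensions and a probabilistic proof, arXiv:math/0701584.

[H] G. Halász, Estimates for the concentration function of combinatorial number theory and probability, *Period. Math. Hungar.* 8 (1977).

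[HMP] B. Host, J.-F. Méla and F. Parreau, Non singular transformations and spectral analysis of measures, *Bull. Soc. Math. France* 119 (1991).

[M] G. Meinardus, Asymptotische Aussagen über Partitionen, *Math. Z.* 59 (1954).

[OY] A. Onggarbay and D. Yeliussizov, Asymptotics for generalized integer partitions, arXiv:2611.24595.

[PR] K. Panagiotou and L. Ramzews, Cluster statistics in expansive combinatorial structures, arXiv:2208.00925.

[R] L. B. Richmond, Asymptotic relations for partitions, *Trans. Amer. Math. Soc.* 219 (1976).

[RS] K. F. Roth and G. Szekeres, Some asymptotic formulae in the theory of partitions, *Quart. J. Math. Oxford* (2) 5 (1954).
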